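\documentclass[12pt,reqno]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GDCH}{GDCH}
\DeclareMathOperator{\mar}{mar}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

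\title[Linear systems of special cubics and the Franchetta property]
{Linear systems of special cubic fourfolds and the Franchetta property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Laterveer asked whether the universal family of special cubic fourfolds
of discriminant $d$ has the Franchetta property. We show that it does as soon
as the very general member contains a surface of non-trivial class lying on a
complete intersection of three cubics, one of which is the fourfold itself.
This answers their question for every $d\leq 44$. For an arbitrary
discriminant, and for K3 surfaces of arbitrary genus, we prove that the
homologically trivial generically defined cycles lie in every step of Shuji
Saito's filtration. O'Grady's generalized Franchetta conjecture in large genus
remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

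A line bundle on the generic curve of genus $g\geq 2$ is a power of the
canonical bundle. This statement, predicted by Franchetta, has an analogue for
any moduli problem: one asks which algebraic cycles on a variety come from the
universal family. Such cycles are called \emph{generically defined}. The family
has the \emph{Franchetta property} if they are determined by their cohomology
classes.

\subsection{Franchetta for K3 surfaces}
Let $\mathcal{F}_g$ be the moduli stack of primitively polarized K3 surfaces of
genus $g$. Write $\oo_S\in \CH^2(S)$ for the Beauville--Voisin class \cite{BV}
of a K3 surface $S$.

\begin{conjecture}[O'Grady \cite{OG}]\label{conj:OG}
For every $S\in\mathcal{F}_g$, the generically defined $0$-cycles on $S$ are
the multiples of $\oo_S$.
\end{conjecture}

The following is known.
\begin{itemize}
\item Pavic, Shen and Yin \cite{PSY} used Mukai models to settle $g\leq 10$ and
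$g=12,13,16,18,20$. The case $g=14$ is due to Fu and Laterveer \cite{FL}, and
the case $g=11$ to Lu \cite{Lu25}.
\item Bergeron and Li \cite{BL} proved a cohomological version in every genus.
Beauville \cite{Bea} proved the Franchetta property over one hypersurface in
each $\mathcal{F}_g$.
\item Lu \cite{Lu26} combined \cite{BL} with the Bloch--Srinivas theorem to
prove the conjecture when the universal K3 surface is rationally connected.
This covers $g=22$ and, by Meng \cite{Meng}, also $g=21$.
\end{itemize}

Shuji Saito \cite{Saito} constructed, without any conjecture, a candidate
$F^\bullet$ for the Bloch--Beilinson filtration (see Definition \ref{def:F} for
the variant used here). Its separatedness is unknown. Our first result shows
that this is the only possible obstruction.

\begin{theorem}\label{thm:filtration}
For every $g\geq 2$ and every $S\in \mathcal{F}_g$, a generically defined
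$0$-cycle of degree $0$ on $S$ lies in $\bigcap_\nu F^\nu\CH^2(S)$. Likewise, a
generically defined $1$-cycle of degree $0$ on a marked special cubic fourfold
$X$ of any discriminant lies in $\bigcap_\nu F^\nu\CH^3(X)$.
\end{theorem}

Thus Conjecture \ref{conj:OG} holds in genus $g$ if $F^\bullet\CH^2(S)$ is
separated for very general $S\in \mathcal{F}_g$. In particular, it follows in
all genera from the existence of a Bloch--Beilinson filtration over $\C$.

\subsection{Franchetta for special cubic fourfolds}
For $d>6$ with $d\equiv 0,2 \pmod 6$, let $\mathcal{C}_d$ be the Hassett
divisor of special cubic fourfolds of discriminant $d$ \cite{Has}. Let
$\mathcal{C}_d^{\mar}\to\mathcal{C}_d$ be the moduli stack of marked ones, and
let $h$ be the hyperplane class.

\begin{question}[Fu--Laterveer \cite{FL}]\label{q:FL}
Is every generically defined $1$-cycle on a cubic fourfold in $\mathcal{C}_d$ a
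multiple of $h^3$?
\end{question}

When K3 surfaces are associated with these fourfolds, the same question for
$\mathcal{C}_d^{\mar}$ is equivalent to Conjecture \ref{conj:OG} in genus
$\frac d2+1$ \cite[\S 3.3]{FL}. The answer is positive for $d=8,14,20,26,38$ by
\cite{FL}, and for $d=42$ by \cite{Lu26} and this equivalence. Our main result
is the following.

\begin{theorem}\label{thm:main}
The universal families over $\mathcal{C}_d^{\mar}$ and over $\mathcal{C}_d$
have the Franchetta property for every discriminant $d\leq 44$.
\end{theorem}

The new values are $d=12,18,24,30,32,36,44$. They are all obtained from one
criterion.

\begin{theorem}\label{thm:criterion}
Let $X$ be a marked cubic fourfold of any discriminant $d$. Let $R\subset X$ be
a surface such that $h^2$ and $[R]$ span the marking over $\QQ$. If the base
locus of $|\II_R(3)|$ in $\PP^5$ has dimension $2$, then every generically
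defined $1$-cycle on $X$ is a multiple of $h^3$.
\end{theorem}

The proof has two steps.\\
\textbf{Step 1.} We transfer a generically defined cycle to the universal Fano
variety of lines, where it has codimension $2$. There it extends to an element
of $F^2$ on a smooth compactification.\\
\textbf{Step 2.} We pull this extension back to the linear system $|\II_R(3)|$.
Over this system, relative $1$-cycles are governed by \emph{divisors} on the
base locus, and $F^2$ vanishes for divisors.

\begin{remark}[Relation with previous results]
Step 1 is Lu's argument from \cite{Lu26}, based on \cite{BL}; we only add that
the extension can be taken in $F^2$. The projective bundle argument behind
Step 2 comes from \cite{PSY, VoisinBook}, and its version with a base locus
from \cite{FL}. In \cite{FL}, the surface $R$ is cut out by cubics, and each
curve class on $R$ is then treated by a separate geometric argument. Neither is
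needed here. The base locus may have further components, with arbitrary
singularities and Hodge numbers. Nothing is assumed about the parameter space
of the surfaces $R$.
\end{remark}

\subsection*{Potential and limits}
These results fall short of Conjecture \ref{conj:OG} and of a full answer to
Question \ref{q:FL}. In particular, we obtain no new genus unconditionally.
A linear system of cubics with varying moduli produces rational curves in
$\mathcal{C}_d$, whereas $\mathcal{C}_d$ is of general type for large $d$
\cite{TVA}. So Theorem \ref{thm:criterion} should not be expected to reach the
very general fourfold of large discriminant. In that range we prove only
Theorem \ref{thm:filtration}.

\bigskip
Section \ref{sec:filtration} fixes notation and recalls the filtration.
Section \ref{sec:orthogonal} contains Step 1 and the proof of Theorem
\ref{thm:filtration}. Theorems \ref{thm:criterion} and \ref{thm:main} are
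proved in Sections \ref{sec:linear} and \ref{sec:44}.

\subsection*{Convention}
The base field is $\C$. Chow groups, cohomology groups and intermediate
Jacobians are taken with rational coefficients unless stated otherwise. Smooth
projective varieties may be disconnected.

\section{Generically defined cycles and Saito's filtration}
\label{sec:filtration}

Let $\mathcal{Y}\to B$ be a smooth projective morphism onto a smooth connected
variety or Deligne--Mumford stack. For $z\in \CH^i(\mathcal{Y})$ and $b\in B$,
write $z_b$ for the restriction of $z$ to the fiber $Y_b$. As in \cite{FL}, the
group of all such restrictions is denoted by $\GDCH^i_B(Y_b)$. We use freely
the following standard fact \cite{VoisinBook}: if $z_b=0$ for very general $b$,
then $z_b=0$ for every $b$.

\begin{definition}[cf.\ \cite{Saito, Jan}]\label{def:F}
For a smooth projective variety $X$, put $F^0\CH^r(X)=\CH^r(X)$ and
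\[
F^{\nu+1}\CH^r(X)=\sum_{V,\,s,\,\Gamma}\Gamma_*\,F^\nu\CH^s(V).
\]
The sum runs over all smooth projective $V$ and all correspondences $\Gamma$
from $V$ to $X$ of degree $r-s$ such that
$\Gamma_*\colon \HH^{2s-\nu}(V)\to \HH^{2r-\nu}(X)$ is zero.
\end{definition}

On a Bloch--Beilinson filtration, such a $\Gamma$ acts as zero on the $\nu$-th
graded piece. By induction, $F^\nu$ is therefore contained in the $\nu$-th step
of any Bloch--Beilinson filtration.

\begin{lemma}\label{lem:F}
\begin{enumerate}[(i)]
\item The filtration $F^\bullet$ is decreasing and is preserved by
correspondences.
\item $F^1\CH^r(X)$ is the group of homologically trivial cycles.
\item $F^2\CH^r(X)=0$ for $r\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma$ kills $\HH^{2s-\nu}(V)$, then so does $\Gamma'\circ\Gamma$ for any
$\Gamma'$. Hence correspondences preserve each $F^\nu$, which also gives
$F^{\nu+1}\subset F^\nu$. For (ii), one inclusion is clear, and the other
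follows by taking $V$ to be a point.

The Abel--Jacobi map commutes with correspondences, and a correspondence
killing $\HH^{2s-1}(V)$ kills the associated intermediate Jacobian. So the
elements of $F^2$ are homologically trivial and Abel--Jacobi trivial. In
codimension at most $1$, such cycles vanish.
\end{proof}

\section{Families of orthogonal type}\label{sec:orthogonal}

Let $\Lambda$ be a lattice of signature $(2,n)$ and let $\Omega$ be a connected
component of its period domain. Let $G\subset \mathrm{SO}(\Lambda)$ be a
torsion-free congruence subgroup preserving $\Omega$. The quotient
$M=G\backslash\Omega$ is a smooth quasi-projective variety of dimension $n$.
The representation $\Lambda_\QQ$ defines a local system $\VV$ on $M$. We need
the following result, which builds on \cite{BLMM}.

\begin{theorem}[Bergeron--Li {\cite[\S 6]{BL}}]\label{thm:BL}
Let $\mathbb{E}$ be $\QQ$ or $\VV$, and let $0<k<n/2$. If $k$ is odd, then
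$\HH^k(M,\mathbb{E})=0$. If $k$ is even, then $\HH^k(M,\mathbb{E})$ is spanned
by the classes of special cycles with coefficients and their products with
powers of the first Chern class of the Hodge bundle. In particular, it
restricts to zero on a dense Zariski open subset of $M$.
\end{theorem}

\begin{definition}
A smooth projective morphism $\pi\colon \mathcal{Y}\to B$ with connected fibers
is \emph{of orthogonal type} if the following conditions hold.
\begin{enumerate}[(i)]
\item $B$ is a dense Zariski open subset of some $M$ as above, with $n\geq 9$.
\item $R^1\pi_*\QQ=R^3\pi_*\QQ=0$.
\item $R^2\pi_*\QQ$ is the direct sum of $\VV|_B$ and of a constant local
system spanned by divisor classes.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:families}
By the global Torelli theorem, adding a level structure gives a connected
finite \'etale cover $B\to \mathcal{F}_g$ over which the universal K3 surface
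is of orthogonal type, with $n=19$.

A \emph{marking} of discriminant $d$ on a cubic fourfold $X$ is a primitive
embedding of Hassett's rank $2$ lattice $K_d\ni h^2$ into $\HH^{2,2}(X,\ZZ)$.
The stack $\mathcal{C}_d^{\mar}$ is smooth and connected. By the Torelli
theorem \cite{VoisinTorelli, Has}, adding a level structure gives a connected
finite \'etale cover $B\to\mathcal{C}_d^{\mar}$ which is open in the variety
$M$ attached to $K_d^\perp(-1)$. The Fano variety of lines $F(X)$ has no odd
cohomology, and $\HH^2(F(X))\simeq \HH^4(X)$ \cite{BD}. Hence the relative Fano
variety of lines over $B$ is of orthogonal type, again with $n=19$.
\end{example}

\subsection{Extending a cycle}
The first two steps of the next proof follow Lu \cite{Lu26}.

\begin{proposition}\label{prop:extension}
Let $\pi\colon\mathcal{Y}\to B$ be of orthogonal type, and let
$w\in\CH^2(\mathcal{Y})$ be homologically trivial on the fibers. There exist a
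smooth projective compactification $W$ of $\mathcal{Y}$ and a cycle
$\bar w\in F^2\CH^2(W)$ such that $\bar w|_{Y_b}=w_b$ for all $b\in B$.
\end{proposition}

\begin{proof}
Fix a projective compactification $\overline M$ of $M$. Choose $W$ so that
$\pi$ extends to a morphism $\bar\pi\colon W\to\overline M$, and let
$w_0\in\CH^2(W)$ be any extension of $w$. Let $\mathbb{E}$ be the local system
on $M$ extending $R^2\pi_*\QQ$; it is a sum of $\VV$ and copies of $\QQ$.

By Theorem \ref{thm:BL}, there is a dense open $U\subset B$ on which
$\HH^2(M,\mathbb{E})$ and $\HH^4(M,\QQ)$ restrict to zero. We may assume that
$\overline M\setminus U$ is the support of a Cartier divisor. Then
$D=W\setminus\pi^{-1}(U)$ is a divisor. Let $\iota\colon\wt D\to W$ be a
desingularization of $D$.

\smallskip
\emph{Step 1: classes supported on $D$.}
Apply the decomposition theorem \cite{BBD} to $\bar\pi$ over $M$. The summands
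with full support are the shifted intermediate extensions of the local systems
$R^j\pi_*\QQ$, and the other summands vanish on $B$. For $j=0,1,2,3$, these
intermediate extensions are the local systems $\QQ,0,\mathbb{E},0$.

It follows that the image of $\HH^3(W)$ in $\HH^3(W\setminus D)$ comes from
\[
\HH^3(M,\QQ)\oplus\HH^1(M,\mathbb{E})=0.
\]
The component of $[w_0]$ in $\HH^0(U,R^4\pi_*\QQ)$ vanishes by hypothesis. Its
other components come from $\HH^2(M,\mathbb{E})\oplus\HH^4(M,\QQ)$, so they
vanish over $U$. By \cite[Corollaire 8.2.8]{Del}, we conclude that
\[
\HH^3(W)=\iota_*\HH^1(\wt D),\qquad [w_0]\in\iota_*\HH^2(\wt D).
\]

\emph{Step 2: a homologically trivial extension.}
Polarizable Hodge structures are semisimple, so $[w_0]$ is the image of a Hodge
class in $\HH^2(\wt D)$. By the Lefschetz $(1,1)$ theorem, this is the class of
some $\delta\in\CH^1(\wt D)$. Then $w_1=w_0-\iota_*\delta$ belongs to
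$F^1\CH^2(W)$.

\smallskip
\emph{Step 3: an extension in $F^2$.}
Let $m=\dim W$ and let $L$ be an ample class on $W$. The map
$\iota^*\colon \HH^{2m-3}(W)\to\HH^{2m-3}(\wt D)$ is dual to the surjection
$\iota_*\colon\HH^1(\wt D)\to\HH^3(W)$. By hard Lefschetz,
\[
\iota^*\circ L^{m-3}\colon \HH^3(W)\to\HH^{2m-3}(\wt D)
\]
is therefore injective. By semisimplicity, there is a morphism of Hodge
structures (up to a Tate twist)
$e\colon \HH^{2m-3}(\wt D)\to\HH^1(\wt D)$ such that
$\iota_*\circ e\circ\iota^*\circ L^{m-3}$ is the identity of $\HH^3(W)$.

Since $\dim\wt D=m-1$, the morphism $e$ is given by a Hodge class in
$\HH^1(\wt D)\otimes\HH^1(\wt D)$. It is thus induced by a divisor $E$ on
$\wt D\times\wt D$. The correspondence
$\Pi=\iota_*\circ E\circ\iota^*\circ L^{m-3}$ acts as the identity on
$\HH^3(W)$. By Definition \ref{def:F},
\[
\bar w:=(\Delta_W-\Pi)_*w_1\in F^2\CH^2(W).
\]
The difference $\bar w-w_0$ is supported on $D$. Hence $\bar w|_{Y_b}=w_b$ for
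$b\in U$, and therefore for every $b\in B$.
\end{proof}

\begin{corollary}\label{cor:Finfty}
In the situation of Proposition \ref{prop:extension}, one has
$w_b\in F^\nu\CH^2(Y_b)$ for all $\nu$ and all $b\in B$.
\end{corollary}

\begin{proof}
The local system $\VV|_B$ has no non-zero global section. So the image of
$\HH^2(W)$ in $\HH^2(Y_b)$ has a basis $a_1,\dots,a_r$ consisting of divisor
classes. By hard Lefschetz and the $(1,1)$ theorem, there are $1$-cycles $c_i$
with $c_i\cdot a_j=\delta_{ij}$. For a point $y\in Y_b$, put
\[
\Gamma=\Delta_{Y_b}-y\times Y_b-\sum_i c_i\times a_i .
\]
This correspondence fixes every homologically trivial cycle. It kills the
$a_i$, and it kills $\HH^k(Y_b)$ for all $k\leq 1$.

The restriction from $W$ to $Y_b$, followed by $\Gamma$, kills $\HH^2(W)$ and
sends $\bar w\in F^2$ to $w_b$. Thus $w_b\in F^3$. If $w_b\in F^\nu$ with
$\nu\geq 3$, then $w_b=\Gamma_*w_b$ lies in $F^{\nu+1}$, because $\Gamma$ kills
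$\HH^{4-\nu}(Y_b)$.
\end{proof}

\subsection{Passing to the Fano variety of lines}
Let $X$ be a smooth cubic fourfold, let $F(X)\xleftarrow{p}\mathcal{L}
\xrightarrow{q}X$ be the universal line, and let $\sigma\in\CH^1(F(X))$ be the
Pl\"ucker class. Consider the correspondences
\begin{align*}
\alpha&=p_*q^*\colon \CH^3(X)\to\CH^2(F(X)),\\
\beta&=q_*p^*(\sigma^2\cdot-)\colon\CH^2(F(X))\to\CH^3(X).
\end{align*}
Both are defined in any family of smooth cubic fourfolds. The following
identity is well known; we recall a proof.

\begin{lemma}\label{lem:minus6}
If $\gamma\in\CH^3(X)$ has degree $0$, then $\beta\alpha(\gamma)=-6\gamma$.
\end{lemma}

\begin{proof}
The cycle $\beta\circ\alpha\in\CH^4(X\times X)$ is generically defined over the
space of all smooth cubics. The relative square of the universal cubic over
$|\OO_{\PP^5}(3)|$ maps to $\PP^5\times\PP^5$. It is a projective bundle over
the diagonal, and also over the complement of the diagonal. Hence, as in
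\cite{FLV},
\[
\beta\circ\alpha=c\,\Delta_X+\sum_i a_i\,h^i\times h^{4-i}
\qquad (c,a_i\in\QQ).
\]
By \cite{BD}, $\int\sigma^2\alpha(u)\alpha(v)=-6\int uv$ for primitive classes
$u,v\in\HH^4(X)$. So $c=-6$. The other terms kill homologically trivial cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
Pull the cycle back to the cover $B$ of Example \ref{ex:families}. For K3
surfaces, Corollary \ref{cor:Finfty} applies directly. For a relative $1$-cycle
$z$ of degree $0$ on the universal cubic fourfold, it gives
$\alpha(z_b)\in F^\nu$ for all $\nu$. Then $z_b=-\frac16\beta\alpha(z_b)$ lies
in $F^\nu$, by Lemmas \ref{lem:minus6} and \ref{lem:F}(i).
\end{proof}

\section{Franchetta along a linear system of cubics}\label{sec:linear}

Let $P\subset|\OO_{\PP^5}(3)|$ be a linear system with base locus $\Sigma$, and
let $j\colon\mathcal{X}_P\hookrightarrow P\times\PP^5$ be the universal
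hypersurface. Both $\Sigma$ and $\mathcal{X}_P$ may be singular.

If $V$ is smooth and projective and $Z$ is any projective scheme, a cycle
$\Theta\in\CH_*(V\times Z)$ still defines a map
\[
\Theta_*\colon\CH^*(V)\to\CH_*(Z),\qquad
\Theta_*w=\mathrm{pr}_{Z*}(\mathrm{pr}_V^*w\cap\Theta).
\]
In the variable $Z$, this action commutes with proper push-forward, flat
pull-back, Chern classes and Gysin maps \cite[Chapters 8 and 17]{Ful}.

\begin{proposition}\label{prop:linear}
Assume that $\dim\Sigma\leq 2$. Let $V$ be smooth and projective. Then every
correspondence
\[
\Theta_*\colon\CH^2(V)\to\CH_{\dim P+1}(\mathcal{X}_P)
\]
vanishes on $F^2\CH^2(V)$.
\end{proposition}

\begin{proof}
Let $\xi$ be the hyperplane class of $P$. The complement of $P\times\Sigma$ in
$\mathcal{X}_P$ is a projective bundle over $\PP^5\setminus\Sigma$, with
relative hyperplane class $\xi$. Apply the localization sequence and the
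projective bundle formula on $V\times\mathcal{X}_P$. They give homogeneous
cycles $A_i\in\CH_*(V\times\PP^5)$ and $C_i\in\CH_*(V\times\Sigma)$ such that
\[
\Theta=\sum_{i\geq0}\xi^i\cdot j^*\bigl([P]\times A_i\bigr)
+\sum_{i\geq0}\xi^i\cdot\bigl([P]\times C_i\bigr).
\]
For $w\in F^2\CH^2(V)$, we obtain
\[
\Theta_*w=\sum_{i\geq0}\xi^i\cdot j^*\bigl([P]\times A_{i*}w\bigr)
+\sum_{i\geq0}\xi^i\cdot\bigl([P]\times C_{i*}w\bigr).
\]
The cycles $A_{i*}w$ are homologically trivial on $\PP^5$, so they vanish.

Comparing dimensions gives $C_{i*}w\in\CH_{i+1}(\Sigma)$. Let $\wt\Sigma$ be
the disjoint union of desingularizations of the irreducible components of
$\Sigma$. As the coefficients are rational, $C_i$ is the push-forward of a
cycle $\wt C_i$ on $V\times\wt\Sigma$. By Lemma \ref{lem:F}(i), the cycle
$\wt C_{i*}w$ lies in $F^2$. It has dimension at least $1$, hence codimension
at most $1$ on each component of $\wt\Sigma$. So it vanishes by Lemma
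\ref{lem:F}(iii), and $C_{i*}w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $z$ be a codimension $3$ cycle on the universal family over
$\mathcal{C}_d^{\mar}$. After subtracting a multiple of the cube of the
relative canonical class, we may assume that $z$ has degree $0$ on the fibers.
We must show that $z|_X=0$.

Let $B\to\mathcal{C}_d^{\mar}$ be the cover of Example \ref{ex:families}, let
$N$ be its degree, and let $\mathcal{Y}\to B$ be the relative Fano variety of
lines. Apply Proposition \ref{prop:extension} to $\alpha(z)$. We get a
compactification $W\supset\mathcal{Y}$ and a cycle $\bar w\in F^2\CH^2(W)$
which restricts to $\alpha(z_b)$ on every fiber.

Put $P=|\II_R(3)|$, and let $P^\circ\subset P$ be the open set of smooth
cubics. The cycle $P^\circ\times R$ defines a flat family of algebraic classes
on the fibers of $\mathcal{X}_{P^\circ}\to P^\circ$. Hence the marking of $X$
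is monodromy invariant and stays of Hodge type over $P^\circ$. It defines a
morphism $P^\circ\to\mathcal{C}_d^{\mar}$. Set
\[
P'=P^\circ\times_{\mathcal{C}_d^{\mar}}B,\qquad
\mathcal{Y}'=P'\times_B\mathcal{Y}.
\]
Then $\mathcal{Y}'\to P^\circ$ is smooth and projective, and its fiber over
$[X]$ consists of $N$ copies of $F(X)$. Choose a smooth projective
compactification $V$ of $\mathcal{Y}'$ such that $\mathcal{Y}'\to\mathcal{Y}$
extends to a morphism $u\colon V\to W$. By Lemma \ref{lem:F}(i), we have
$u^*\bar w\in F^2\CH^2(V)$.

The relative correspondence $\beta$ gives a cycle on
$\mathcal{Y}'\times_{P^\circ}\mathcal{X}_{P^\circ}$. This variety is proper
over $\mathcal{X}_{P^\circ}$, so it is closed in
$V\times\mathcal{X}_{P^\circ}$. Let $\Theta$ be the closure of our cycle in
$V\times\mathcal{X}_P$. Over $P^\circ$, the cycle $\Theta_*u^*\bar w$ is
obtained by applying $\beta$ to $u^*\bar w|_{\mathcal{Y}'}$. Lemma
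\ref{lem:minus6} therefore gives
\[
(\Theta_*u^*\bar w)|_X=N\,\beta\alpha(z|_X)=-6N\,z|_X .
\]
The left-hand side is zero by Proposition \ref{prop:linear}.
\end{proof}

\section{Franchetta for \texorpdfstring{$\mathcal{C}_d$ with $d\leq44$}
{Cd with d at most 44}}\label{sec:44}

The hypothesis of Theorem \ref{thm:criterion} can be checked by counting
cubics.

\begin{lemma}\label{lem:count}
Let $R$ be an integral surface in a smooth cubic fourfold $X$, and put
$m=h^0(\PP^5,\II_R(3))$. Assume that $3\leq m\leq 6$, or that $m\geq 8$ and $R$
spans $\PP^5$. Then the base locus of $|\II_R(3)|$ has dimension $2$.
\end{lemma}

\begin{proof}
Let $I\subset\HH^0(X,\OO_X(3))$ be the space of sections vanishing on $R$. Its
dimension is $m-1\geq2$. Suppose that the base locus contains a prime divisor
$T$ of $X$. As $\Pic(X)=\ZZ h$ and $X$ is projectively normal, $T$ is cut out
by a form $f$. This form divides every element of $I$, so $\deg f\leq 2$.

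Write a non-zero element of $I$ as $ff'$. Both factors have degree at most $2$,
and one of them vanishes on $R$. Thus $R$ lies on a quadric $Q$, and
$I\supset Q\cdot\HH^0(\OO_X(1))$. This gives $m\geq7$, which settles the first
case.

If $R$ spans $\PP^5$, then $X\cap Q$ is not a sum of two hyperplane sections,
so it is a prime divisor. It contains the base locus, and hence equals $T$.
Then $I=Q\cdot\HH^0(\OO_X(1))$ and $m=7$, which settles the second case.
\end{proof}

We use the following descriptions of special cubic fourfolds. The
\emph{sectional genus} of a surface is the genus of a general hyperplane
section.

\begin{theorem}[Hassett {\cite[\S4.1]{Has}}, Nuer {\cite[\S3]{Nuer}}]
\label{thm:surfaces}
For each $d$ in the table, a general $X\in\mathcal{C}_d$ contains a smooth
surface $R$ of the indicated kind, whose class is not a multiple of $h^2$.
\begin{center}
\begin{tabular}{l|l|c|c}$d$ & $R$ & degree & sectional genus\\ \hline
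$8$ & plane & $1$ & $0$\\
$12$ & cubic scroll & $3$ & $0$\\
$14$ & quartic scroll & $4$ & $0$\\
$20$ & Veronese surface & $4$ & $0$\\
$18,24,30$ & rational surface & $9$ & $5$\\
$26,32,38$ & rational surface & $10$ & $6$\\
$36$ & rational surface & $12$ & $8$\\
$44$ & Enriques surface & $10$ & $6$
\end{tabular}
\end{center}
For $d\geq 14$, the surface $R$ spans $\PP^5$. For $d=36$, one has
$h^0(\PP^5,\II_R(3))=4$.
\end{theorem}

\begin{theorem}[Lai \cite{Lai}]\label{thm:Lai}
A general $X\in\mathcal{C}_{42}$ contains a rational scroll $R$ of degree $9$
with $8$ double points. Its class is not a multiple of $h^2$, and
$h^0(\PP^5,\II_R(3))=6$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a cubic fourfold, homologically trivial cycles occur only in codimension
$3$; for codimension $2$, see \cite{BS}. It is also enough to treat
$\mathcal{C}_d^{\mar}$, which surjects onto $\mathcal{C}_d$. So we need to show
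that
\[
\GDCH^3_{\mathcal{C}_d^{\mar}}(X)=\QQ h^3
\]
for very general $X$.

Such a fourfold has $\HH^{2,2}(X,\ZZ)=K_d$. Let $R\subset X$ be the surface
given by Theorem \ref{thm:surfaces} or \ref{thm:Lai}. Then $h^2$ and $[R]$ span
the marking over $\QQ$. By Theorem \ref{thm:criterion}, it remains to see that
the base locus of $|\II_R(3)|$ has dimension $2$.

For $d=8,12,14,20$, the surface $R$ is cut out by quadrics, hence also by
cubics. For $d=36$ and $d=42$, the first case of Lemma \ref{lem:count} applies.

In the remaining cases, let $C$ be a smooth hyperplane section of $R$. The
restriction sequences give
\[
h^0(\OO_R(3))\leq 1+h^0(\OO_C(1))+h^0(\OO_C(2))+h^0(\OO_C(3)).
\]
If $C$ has degree $9$ and genus $5$, the right-hand side is $1+5+14+23=43$ by
Riemann--Roch. If $C$ has degree $10$ and genus $6$, it is at most
$1+6+15+25=47$. Since $h^0(\OO_{\PP^5}(3))=56$, we get
$h^0(\II_R(3))\geq 9$ in both cases. The second case of Lemma \ref{lem:count}
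concludes the proof.
\end{proof}

\begin{remark}
Through the equivalence in \cite[\S3.3]{FL}, the cases $d=14,26,38,42$ give a
single proof of the known cases $g=8,14,20,22$ of Conjecture \ref{conj:OG}.
This proof does not use the unirationality of any moduli space.
\end{remark}

\end{document}
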